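\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\medbreak}
\newcommand{\claim}[2]{\medskip\noindent(#1) {\em #2}\par\smallskip\noindent\ignorespaces}
\newcommand{\onB}{\rightsquigarrow}
\newcommand{\inK}{\Rightarrow}

\title{Cyclically five-connected cubic graphs with no Petersen minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Robertson, Seymour and Thomas described the cyclically five-connected cubic graphs with no Petersen minor, assuming that every five-edge cut has a side with fewer than seven vertices. We remove this assumption. Up to replacing pentagons by planar pieces, every such graph is either
\begin{itemize}
\item apex, doublecross, or one particular 20-vertex graph, as in their theorem, or
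\item a chain of planar strips, joined along five-edge cuts by a simple colour rule.
\end{itemize}
Conversely, none of these graphs has a Petersen minor. Those of the second kind cannot in general be made planar by deleting a bounded number of vertices.
\end{abstract}

\section{Introduction}

Our graphs are finite, without loops or parallel edges. The {\em exits} of a set $X$ of vertices are the edges with exactly one end in $X$. A cubic graph is {\em cyclically five-connected} if its girth is at least five and no set of at most four edges separates two circuits. A graph {\em contains} $H$ if it has a subgraph that is a subdivision of $H$. For cubic $H$, and in particular for the Petersen graph ({\em Petersen} for short), this is the same as having an $H$ minor.

A {\em shore} of a cyclically five-connected cubic graph $G$ is a set $X$ with five exits such that $|X|,|V(G)\setminus X|\ge 7$, and $G$ is {\em theta-connected} if it has no shore. A graph is {\em apex} if deleting some vertex makes it planar, and {\em doublecross} if it has a plane drawing with at most two crossings, all on the infinite region. Robertson, Seymour and Thomas~\cite{RST} proved the following, where {\em Starfish} is the 20-vertex graph of their Figure~1.

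\begin{thm}\label{rst}
A theta-connected graph does not contain Petersen if and only if it is apex, doublecross or Starfish.
\end{thm}

The ``if'' part needs no connectivity. Theta-connectivity was enough for the application to Tutte's three-edge-colouring conjecture~\cite{RSTtutte,ESST,apex}. As a hypothesis for a structure theorem it is less natural than cyclic five-connectivity, which is the connectivity of Petersen itself and the setting of the theorem of Seymour and Truemper~\cite{ST} on Petersen subdivisions through a given pentagon. Here we extend \ref{rst} to all cyclically five-connected cubic graphs. This requires one new class of graphs and one operation.

We allow graphs to have {\em legs}, that is, edges with only one end, and we regard a set of vertices as a graph whose legs are its exits. In a drawing in a disc, the legs must run to the boundary. Drawings have no crossings unless we say so. A graph with two red legs and three blue legs is a {\em cap} if either
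\begin{itemize}
\item after deleting one blue leg, it can be drawn in a disc with the colours alternating; or
\item it can be drawn in a disc with its legs in the order blue, red, blue, red, blue, with at most one crossing, and any crossing is on the region between the two consecutive blue legs.
\end{itemize}
These are caps of the {\em first} and {\em second kind}. A {\em strip} is a graph drawn in a rectangle, with five edges leaving through the left side and five through the right, coloured blue, red, blue, red, blue from top to bottom on each side. (An edge may run from one side to the other without meeting a vertex.)

A {\em plait} is a cubic graph obtained by placing a cap, any number of strips, and another cap in a row, and joining the five edges leaving each piece to the five entering the next. Each joining must preserve colours, but is otherwise arbitrary.

To {\em patch} a cubic graph is to replace a circuit of length five by a connected graph with five legs, drawn in a disc, keeping the graph cubic and keeping the cyclic order of the five edges. Our main result is:

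\begin{thm}\label{main}
A cyclically five-connected cubic graph does not contain Petersen if and only if it can be obtained, by patching zero or more times, from a cyclically five-connected cubic graph that is apex, doublecross, Starfish or a plait.
\end{thm}

As in~\cite{RST}, a cyclically five-connected cubic graph is {\em dodecahedrally-connected} if none of its shores can be drawn in a disc. In section 3 we deduce \ref{main} from \ref{rst} and the following.

\begin{thm}\label{dodec}
Let $G$ be dodecahedrally-connected, with a shore. If $G$ does not contain Petersen, then $G$ is apex or a plait.
\end{thm}

Plaits can be much further from planar than the graphs in \ref{rst}:

\begin{thm}\label{far}
For every $n$, some cyclically five-connected plait has $n$ disjoint non-planar subgraphs.
\end{thm}

To prove \ref{dodec} we first determine the minimal shores, in sections 4--6. In section 7 we show that what lies between two shores is a sequence of strips. We quote \ref{rst}, whose proof includes computer checking, but nothing else here needs a computer. We do not obtain a structure theorem for cubic graphs with cyclic four-edge cuts.

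Several of our tools are borrowed. Dominoes, and the two extension theorems used in \ref{extend}, come from~\cite{RST}. Rerouting so as to make one bridge maximal goes back to Tutte~\cite{Tutte}. The condition ``blocked'' below is the failure of a two-three linkage, and Xie~\cite{Xie} studied that problem in 6-connected graphs with a configuration like the one in section 5. Chains of planar pieces occur in Yu's theorem on three disjoint paths~\cite{Yu}, and the analysis of bridges between the paths of a linkage is in the spirit of~\cite{KNTW}.

\section{Poles}

Legs count as exits, a path between two legs includes them, and $v_c$ denotes the end of the leg $c$. A {\em pole} is a cubic graph with five legs that has a circuit, and in which every set including a circuit has at least five exits. Every shore is a pole.

A forest with $n$ vertices and $k$ components has $n+2k$ exits. Hence in a pole, a nonempty set with at most four exits is a single vertex (three exits) or a single edge (four). It follows that poles are 2-connected and that their legs have distinct ends. A pole is {\em planar} if it can be drawn in a disc. It is {\em prime} if it has at least seven vertices and every proper subset with five exits has at most five. Minimal shores are prime.

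\begin{thm}\label{glue}
The graph obtained by joining the legs of two poles has no cyclic cut of size less than four, and is cyclically five-connected unless it has a circuit of length four.
\end{thm}
\Proof
A cut of size at most four that separates two circuits must split both poles, and so consists of two edges of each. One side of the cut has at most two of the five joining edges. That side meets each pole in a set with at most four exits, and so is a circuit of length four.~\bbox

Given four {\em terminals} $t_1,\ldots,t_4$ (vertices or legs), a {\em cross} is a pair of disjoint paths, from $t_1$ to $t_3$ and from $t_2$ to $t_4$. A {\em knot} is a set of non-terminal vertices with at most three exits that cannot be drawn in a disc with its exits on the boundary. Here all edges to one terminal count as a single exit. We use the two paths theorem~\cite{Seymour,Thomassen} in the following form.

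\begin{thm}\label{twopaths}
Suppose that all non-terminal vertices have degree at most three, and that there is no cross and no knot. Then the graph can be drawn in a disc with $t_1,\ldots,t_4$ on the boundary in order.
\end{thm}

If at most one terminal is a vertex, then a minimal knot is connected and includes a circuit.

A {\em label} $\lambda=(c;aa'|bb')$ is a division of five legs into a {\em centre} $c$ and two {\em pairs}. A pole $X$ is {\em $\lambda$-planar} if $X\setminus c$ can be drawn in a disc in the order $a,b,a',b'$. We need three small graphs with five legs.
\begin{itemize}
\item A {\em pentagon} is a circuit of length five. It is specified by a cyclic order of the legs.
\item The {\em fork} with label $\lambda$ is a three-vertex path, with $c$ at the middle, $a,a'$ at one end and $b,b'$ at the other.
\item A {\em domino} with label $\lambda$ is a circuit of length six together with a vertex $v_c$ adjacent to two opposite vertices, where $v_a,v_{a'}$ are opposite and so are $v_b,v_{b'}$.
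\end{itemize}
Containment between graphs with named legs must respect the names. Adding a {\em rung} between two edges means subdividing both and joining the new vertices. The following facts are checked by inspection.

\begin{thm}\label{small}
\begin{enumerate}
\item[(i)] A domino with label $\lambda=(c;aa'|bb')$ is $\lambda$-planar, and contains the four pentagons obtained by inserting $c$ into the cyclic order $a,b,a',b'$. It contains every fork whose label shares no pair with $\lambda$. Joining it to the fork with label $\lambda$ gives Petersen.
\item[(ii)] In the pentagon $1,2,3,4,5$, a rung between legs $1$ and $3$ gives a domino with label $(2;14|35)$, and a rung between leg $1$ and $v_3v_4$ gives one with label $(1;24|35)$.
\item[(iii)] If two labels share no pair, at most one label shares a pair with both.
\end{enumerate}
\end{thm}

The {\em labels of} a pole are the labels of the dominoes it contains. By (i), if two poles are joined and the result does not contain Petersen, then every label of one shares a pair with every label of the other. Also, a $\lambda$-planar pole has no label except $\lambda$.

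A graph with two red and three blue legs is {\em blocked} if no path between the red legs is disjoint from a tree joining the blue legs. By (i), every label of a blocked pole has the red pair as one of its pairs.

\begin{thm}\label{pent}
A pole $X$ that is not blocked contains a pentagon in which the red legs are consecutive.
\end{thm}
\Proof
Take a path $P$ between the red legs, and a disjoint tree $T$ consisting of three branches from a vertex to the blue legs, with the component $J$ of $X\setminus V(T)$ that includes $P$ maximal. Suppose that all neighbours of $J$ lie on one branch, and let $k$ be the one nearest the branch vertex. By maximality, $k$ separates the leg of that branch from the other two in $X\setminus V(J)$. Then a set with three exits has two legs, which is impossible.

So $J$ has neighbours on two branches. By Menger's theorem and 2-connectivity there are two disjoint paths from $P$ to different branches. With $P$ and $T$ they form the pentagon.~\bbox

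\begin{thm}\label{extend}
If a non-planar pole $X$ contains a pentagon $\pi$, then $X$ contains a domino that contains $\pi$.
\end{thm}
\Proof
Join $X$ to a pentagon $F$ with the same order as $\pi$. The result is cyclically four-connected by \ref{glue}, and contains the pentagonal prism with $F$ fixed. Apply theorem 7.1 of~\cite{RST} to this prism, with the framework consisting of the inner pentagon and the five three-edge paths bounding the regions next to $F$. Its hypothesis (E1) holds, and (E3)--(E7) are vacuous. In this case the theorem says that either $X$ is planar, or $X$ contains $\pi$ with a rung between two edges that are not on a common region. By \ref{small}(ii) and symmetry, we may assume that $\pi$ is $1,2,3,4,5$ and that the rung joins leg $1$ to $v_2v_3$.

This creates a circuit $C$ of length four, whose exits lead in order to leg $1$, $v_5$, leg $2$ and $v_3$. No set in $X$ with four exits has four vertices. By theorem 8.1 of~\cite{RST} (augmenting paths, applied to $C$ as in the proof of 9.2 there), $X$ therefore contains this graph with a further rung. It goes from an edge of $C$ to one of the legs $3,4,5$, or to $v_3v_4$ or $v_4v_5$.

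We find a domino containing $\pi$ and one containing $\pi'=(2,1,3,4,5)$, so that there is symmetry between legs $1$ and $2$. Thus we may assume that the rung starts on an edge of $C$ next to leg $1$. By deleting an edge of $C$ we can obtain either of $\pi,\pi'$, with the rung starting on leg $1$. If the rung ends on leg $4$, both results are dominoes. In each of the other four cases, one of the results is a domino with centre $1$ or $2$, by \ref{small}(ii), and that domino contains both $\pi$ and $\pi'$.~\bbox

\begin{thm}\label{onelabel}
Every non-planar pole has a label. If it has only one, say $\lambda$, then it is $\lambda$-planar.
\end{thm}
\Proof
By Menger's theorem any circuit can be linked to the five legs. So there is a pentagon, and \ref{extend} gives a label. Let $\lambda=(c;aa'|bb')$ be the only one. If there is a cross for $a,b,a',b'$, then $c$ can be joined to one of its paths, and \ref{pent} gives a pentagon that is not $\lambda$-planar, contrary to \ref{extend}. There is no knot after deleting $c$, so \ref{twopaths} applies.~\bbox

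\section{Plaits and patches}

\begin{thm}\label{blocked}
Caps are blocked, and attaching a strip to a blocked graph gives a blocked graph.
\end{thm}
\Proof
Attach a strip on the right of a blocked graph $Y$, and suppose that there is a red path disjoint from a blue tree. The path does not stay in the strip, since it would cut off the middle blue leg. So its two end segments cross the strip and divide it into three parts, each with one blue leg. The tree must reach the left side in each part. Hence the five edges on the left are used in the order tree, path, tree, path, tree, and $Y$ is not blocked, a contradiction.

The same argument works for a cap of the second kind, with the crossing in place of $Y$, since only four edges reach the crossing. For the first kind the claim is clear.~\bbox

\begin{thm}\label{plaitfree}
No cyclically five-connected plait contains Petersen.
\end{thm}
\Proof
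Suppose that $S$ is a subdivision of Petersen in the plait. Both sides of each cut between consecutive pieces are connected, and are blocked by \ref{blocked}. In Petersen, a cut with at most five edges either has at most three vertices on one side, or separates two pentagons in such a way that any two of its edges are consecutive on one of them. The latter is impossible with both sides blocked.

So there is a piece with at most three branch vertices of $S$ on each side of it. On each such side $S$ is a forest, and extends to a subdivided fork whose label does not have the red pair. Thus Petersen is contained in a strip joined to two such forks, or in a cap joined to one.

Suppose that the piece is a cap of the first kind. Delete the vertex of the fork incident with the special blue leg. What remains of the fork is a vertex with three legs, or two edges each joining a red leg to a blue one. So the graph is apex, a contradiction.

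In the other cases, let the legs at a fork be $y,t,x,s,z$ in order, with $s,t$ red. Take a path $w_1\cdots w_7$. Add the chords $w_1w_5,w_3w_7$, or else the chords $w_1w_5,w_2w_7$, and attach the legs in order at the vertices of degree two. This draws dominoes with labels $(x;st|yz)$ and $(y;st|xz)$ as caps of the second kind. By \ref{small}(i) one of them contains the fork. So the graph is doublecross, again a contradiction.~\bbox

A graph drawn in a disc and joined to a fork is apex, as we see by deleting an end of the fork. We use this twice in the next proof.

\bigskip\noindent{\bf Proof of \ref{main}, assuming \ref{dodec}.}
For ``if'', by \ref{rst} and \ref{plaitfree} it is enough to show that patching does not create Petersen. Suppose that the patched graph has a subdivision of Petersen. If at most three branch vertices are outside the patch, then the patch joined to a fork contains Petersen, which is impossible. Otherwise the subdivision meets the patch in a subdivided pentagon or in part of a subdivided fork. By planarity, the original pentagon contains this.

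For ``only if'' we use induction on $|V(G)|$. By \ref{rst} and \ref{dodec} we may assume that $G$ has a planar shore. Extend it to a maximal set $X$ with five exits that can be drawn in a disc. If the complement is a fork, $G$ is apex. Otherwise the complement is a pole, and by maximality none of its edges joins two consecutive exits of $X$. Replace $X$ by the pentagon that it contains. The result is smaller than $G$, is contained in $G$, and is cyclically five-connected by \ref{glue}. Since $G$ is obtained from it by patching, this proves \ref{main}.~\bbox

\noindent{\bf Proof of \ref{far}.}
Start with a domino with label $(z;st|xy)$ in which $v_sv_y$ and $v_tv_x$ are edges. Add rungs between the legs $sx,ty,sz,tx,sy,tz$ in turn, and do this $3n$ times. Each rung joins two legs with non-adjacent ends, so we still have a pole. Join it to a domino with the same label in which $v_sv_x$ and $v_tv_y$ are edges. The result is a plait with $s,t$ red, and is cyclically five-connected by \ref{glue}. Any three consecutive rounds of rungs give a $K_{3,3}$ minor.~\bbox

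\section{Poles that are nearly planar}

\begin{thm}\label{jump}
Let $X$ be a prime pole that does not contain the fork $(x;st|yz)$. Let $e$ be an edge, not a leg, such that $H=X\setminus e$ is drawn in a disc in the order $y,t,x,s,z$. Suppose that one end of $e$ is on the path $W$ bounding the region between $z$ and $y$. Then $e$ can be added to the drawing so that it crosses at most one edge, and that edge is in $W$. In particular $X$ is a cap with $s,t$ red.
\end{thm}
\Proof
Call a region {\em near} if it is incident with an edge of $W$. Let $w$ be the other end of $e$, and suppose that $w$ is on no near region.

If the region between $t$ and $x$ is near, then a cut edge of $H$ separates $y,t$ from $x,s,z$. The first side has at most four exits in $X$, so it is an edge, and the second is a pentagon since $X$ is prime. Then every vertex is on a near region. So this region is not near, and nor is the one between $x$ and $s$.

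Hence the boundary of the union of the near regions includes a path $A$ from $s$ to $t$, disjoint from $W$. All regions between $A$ and $W$ are near, because no three edges of $H$ cut off a circuit from the legs. So the component $J$ of $H\setminus V(A)$ containing $w$ is on the far side of $A$. It does not contain the leg $x$, since then $A,W,J$ and $e$ would give the fork.

Take the minimal subpath of $A$ containing the neighbours of $J$. The two edges of $A$ next to this subpath lie on a common region on the far side, and each lies on a near region. With at most two edges of $W$ they enclose a set that has at most five exits in $X$ and includes a circuit disjoint from $W$. This set must therefore meet $W$, so it has more than five vertices. It omits $v_x$, contrary to primality.~\bbox

From here to the end of section 6, a cross in a graph with legs $a,b,a',b'$ is a cross for that order.

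\begin{thm}\label{tips}
Let $X$ be a prime pole that has a cross, and is blocked with $a,a'$ red. Suppose that $H=X\setminus v_c$ can be drawn in a disc in the order $a,b,a',b'$. Then $X$ is a cap, and $X\setminus c$ can be drawn in that order with just one crossing, which involves an edge at $v_c$.
\end{thm}
\Proof
Call the two neighbours of $v_c$ {\em tips}. Since there is a cross, no region of $H$ is incident with both tips. If a tip is on the region between two legs, say $b'$ and $a$, we draw $v_c$ and $c$ there and apply \ref{jump} to the other edge at $v_c$. So suppose that neither tip is on such a region.

A set with $j$ exits in $H$ has at most $j+1$ in $X$, once we add $v_c$ to it if it contains both tips. Hence $H$ has no cut edge, for one would force a tip to be the end of a leg. So $H$ is bounded by a circuit $\Omega$ avoiding the tips, and the ends of the legs divide $\Omega$ into four arcs. Since $X$ is prime and has at least eight vertices, no two ends of legs are adjacent. Thus each arc has an interior vertex.

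\claim{1}{No region is incident with edges of two opposite arcs.}
Two such edges would split $H$ into two sets with four exits each. Neither set is an edge, so each contains a tip and is a pentagon. Then both tips are on the region. This proves (1).

\medskip
Form $X'$ from $X$ by deleting the legs and $v_a,v_b,v_{a'},v_{b'}$, and contracting the interior of each arc to a terminal. Let $H'=X'\setminus v_c$. A cross of $X'$ must use $v_c$. It extends to a cross of $X$ in two ways, by following the arcs clockwise or anticlockwise, and in one of these $v_c$ is on the path from $b$ to $b'$. Since $X$ is blocked, $X'$ has no cross.

\claim{2}{Let $U$ be a connected set of non-terminals with $j\le3$ exits in $H'$. Then $U$ and its neighbours on $\Omega$ lie in a proper subset $U^+$ of $V(H)$ with at most $j+1$ exits in $H$. Some exit of $U$ does not go to a terminal, and if $j\le 2$ then $U$ is a single tip.}
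By (1), $U$ does not have neighbours on two opposite arcs. Let $U^+$ consist of $U$, the minimal path in one arc or two consecutive arcs that contains its neighbours on $\Omega$, and everything they enclose. This gives the first claim. If $j\le2$ then $|U^+|\le2$, and the other claims follow. This proves (2).

\medskip
By (2), adding a wheel on the terminals to $H'$ gives a subdivision of a 3-connected planar graph. Its drawing is unique and the tips are on no common region, so $X'$ cannot be drawn in a disc. By \ref{twopaths}, $X'$ has a knot $U$. By (2) and the drawing of $H'$, it contains $v_c$ and both tips.

If the tips are in different components of $U\setminus v_c$, then each component has an exit of its own, so each has at most two exits. Then $U$ is a path, which is not a knot. If they are in the same component $U_1$, then $U_1^+\cup\{v_c\}$ includes a circuit and has at most five exits in $X$. So it is a pentagon, $U_1=U_1^+$, and $U$ has four exits. This contradiction proves \ref{tips}.~\bbox

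\section{Beads}

This section and the next prove the following.

\begin{thm}\label{prime}
Let $X$ be a prime pole that does not contain the fork $(c;aa'|bb')$. Then either $X$ is a cap with $a,a'$ red or with $b,b'$ red, or $X\setminus v_c$ can be drawn in a disc in the order $a,b,a',b'$.
\end{thm}

Throughout both sections, $X$ is a counterexample. There is no knot in $X\setminus v_c$, so by \ref{twopaths} some cross avoids $v_c$. Choose such a cross $(A,B)$ with the component $K$ of $X\setminus V(A\cup B)$ containing $v_c$ maximal. Let $R=X\setminus V(K)$, and call the neighbours of $K$ in $R$ {\em anchors}. They have degree two in $R$. The maximality of $K$ and the absence of the fork give:

\begin{thm}\label{anchors}
In every cross of $R$, one of the two paths contains all the anchors.
\end{thm}

We may assume that $A$ joins $a$ to $a'$ and contains the anchors.

\begin{thm}\label{chain}
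We can choose $B$ so that every vertex of $R\setminus V(B)$ is on a path of $R\setminus V(B)$ from $a$ to $a'$.
\end{thm}
\Proof
Let $N$ be the set of vertices on such paths. Keeping the anchors in $N$, choose $B$ with $N$ maximal, and subject to that with the component of $R\setminus V(B)$ that includes $N$ maximal. A component $J$ of $R\setminus(V(B)\cup N)$ has at most one edge to $N$, and so at least two to $B$. Its {\em span} is the minimal subpath of $B$ containing its neighbours in $B$. Rerouting $B$ through $J$ frees the interior of the span.

Consider the components $J$ with no edge to $N$. The interiors of their spans have no neighbour in the component including $N$. If there were any such $J$, some of them together with their spans would have only two exits. So each $J$ has exactly one edge to $N$.

By the maximality of $N$, the interior of the span of $J$ has, apart from edges to $J$, either at most one edge to $N$, or edges to just one other component $J'$. Hence one or two of these components, with their spans, form a set that includes a circuit and has at most four exits. So there is no $J$.~\bbox

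We call $R\setminus V(B)$ the {\em chain}. Deleting its cut edges leaves a sequence of {\em beads}, ordered from $a$ to $a'$. The {\em feet} of a bead are its neighbours on $B$. Each vertex of $B$ is a foot of one bead, and we order the feet by $<$, upwards from $b$ to $b'$. By \ref{anchors}, each bead is an anchor, or a single vertex with one foot, or a 2-connected graph with at least three feet and no anchor. The beads between the first and last anchors have at least two feet, because with $K$ and these anchors they include a circuit.

\begin{thm}\label{fin}
$K$ can be drawn in a disc with $c$ and its edges to the anchors on the boundary, the latter in their order along the chain.
\end{thm}
\Proof
Contract each bead to a vertex and $B$ to a terminal $\beta$. A cross for $a,c,a',\beta$ would give the fork, since $X\setminus V(B)$ is connected. A minimal knot would be adjacent to $\beta$. So it would have two exits in the chain and no others, and would be a subpath of the chain. Thus there is no knot, and \ref{twopaths} applies.~\bbox

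A {\em stretch} is a sequence of consecutive beads with no anchor. A foot is {\em foreign} to it if it belongs to some other bead and lies between two feet of the stretch.

\begin{thm}\label{foreign}
A stretch with at least two feet has a foreign foot. A stretch with at least three feet has two foreign feet; and if $p$ is any foot of its first bead, some foreign foot lies between two of its feet different from $p$.
\end{thm}
\Proof
Take the stretch together with the minimal subpath of $B$ containing the feet concerned. This set includes a circuit. If the first claim fails, it has four exits. If the second fails, it has at most five exits and at least six vertices. If the third fails, it has at most five exits and so is a pentagon. But then the first bead is a vertex of the pentagon with two exits.~\bbox

A {\em box} consists of a sequence of consecutive beads and their feet, provided that these feet form a subpath of $B$. It has four exits in $R$, which we name $a,b,a',b'$ in the natural way. A box is a {\em ladder} if each bead has at most one foot and the feet increase or decrease along the chain.

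\begin{thm}\label{boxes}
A connected set in $R$ that includes a circuit has at least four exits in $R$, and if it has four it is a box.
\end{thm}
\Proof
If the set misses $B$, its part in some bead includes a circuit, and each of the five or more exits of that part leads to a different exit of the set. Otherwise it has at least two exits in $B$, and two in the chain by \ref{chain}. Suppose that there are no others. The exits in the chain are not inside a bead, since the set would then have no anchor and only four exits in $X$. So the set is a box.~\bbox

A {\em pivot} is a pair $(e,\xi)$, where $e$ is a cut edge or leg of the chain incident with an anchor and $\xi$ is an edge of $B$, such that $R$ can be drawn in a disc in the order $a,b,a',b'$ with $e$ crossing $\xi$ and no other crossing.

\begin{thm}\label{pivot}
There is a pivot.
\end{thm}
\Proof
By \ref{fin}, $R$ is not a ladder, since $X$ is not a cap. Let $Z$ be a minimal box that is not a ladder.

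\claim{1}{For every anchor $k$ in $Z$, the graph $Z\setminus k$ can be drawn in the order $a,b,a',b'$.}
It has no cross, by \ref{anchors}. A minimal knot does not contain both neighbours of $k$, since adding $k$ would contradict \ref{boxes}. So it has at most four exits in $R$, and is a box smaller than $Z$. Then it is a ladder, and not a knot. This proves (1).

\claim{2}{$Z$ can be drawn in this order with one crossing, between $B$ and an edge at an anchor.}
Suppose first that some stretch $S$ lies directly between two anchors $k,k'$ of $Z$. The drawing of $Z\setminus k'$ shows that no earlier bead has a foot foreign to $S$, and that of $Z\setminus k$ shows the same for later beads. So $S$ is a vertex with one foot. Combine the side of $B$ containing $a$ from the first drawing with the side containing $a'$ from the second. Both halves of the chain reach this foot, and so they can be joined with one crossing.

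Otherwise the anchors of $Z$ are consecutive. Replace them by a single vertex with a leg $c$. By \ref{boxes} and the minimality of $Z$, the result is a prime pole. Some anchor lies outside $Z$, because there are feet between the first and last anchors, and so this pole is blocked by \ref{anchors}. Now (1) and \ref{tips} give the drawing. This proves (2).

\medskip
Suppose that for every anchor of $Z$, the feet before it in $Z$ are all below, or all above, those after it. Then each maximal stretch of $Z$ has one foot, by \ref{foreign}, and $Z$ is a ladder. So some anchor $k$ is not of this kind. Then $Z\setminus k$ has disjoint paths joining $ab$ and $a'b'$, and also disjoint paths joining $ab'$ and $a'b$.

Replace $Z$ in $R$ by a circuit of length four with its exits in the order $a,b,a',b'$. A cross in the new graph would give a cross of $R$ avoiding $k$. A set with at most three exits contains at most one of the four new vertices, so by \ref{boxes} there is no knot. Hence the new graph can be drawn in a disc, and we insert the drawing from (2).~\bbox

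\section{Valleys}

Fix a pivot $(e,\xi)$. Beads before $e$, and their feet, are {\em left}; the others are {\em right}. Feet below $\xi$ are {\em low}; the others are {\em high}. The drawing shows the following.
\begin{itemize}
\item If two left beads, or two right beads, have feet on the same side of $\xi$, then the bead nearer to $e$ has its feet on that side nearer to $\xi$.
\item The exits of a 2-connected bead leave its boundary circuit in this order: the edge of the chain leading away from $e$, the low feet upwards, the edge leading towards $e$, the high feet upwards.
\item A ladder around the crossing can be redrawn with the crossing at any of its chain edges. In particular, we can move the crossing past an anchor. We can also move it past a bead whose only foot is an end of $\xi$, making that foot low or high as we wish.
\end{itemize}
For distinct feet, write $p\prec q$ if there are disjoint paths through the chain from $a$ to $p$ and from $q$ to $a'$. This holds if the bead of $p$ precedes that of $q$. Within one bead it holds if one foot is low and the other high. For two feet of one bead on the same side of $\xi$, it holds when the foot nearer to $\xi$ is $q$ (left bead) or $p$ (right bead).

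To describe paths we write $\to$ for travel through the chain, $\onB$ for travel along $B$, and $\inK$ for travel through $K$. A {\em forbidden triple} consists of a path $A'$ from $a$ to $a'$ through an anchor, a disjoint path $B'$ of $R$ from $b$ to $b'$, and a path from $c$ to $B'$ disjoint from $A'$. There is no forbidden triple: since $K$ is connected, the component of $X\setminus V(A'\cup B')$ containing $v_c$ would have neighbours on both paths, giving the fork.

Form a digraph on the beads. It has an arc from $D$ to $D'$ if $D'$ lies between $D$ and $e$, or if a foot of $D'$ lies between a foot of $D$ and $\xi$. The {\em closure} of a set of beads consists of the beads reachable from it. A closed set with at least one foot forms a box with its feet.

\begin{thm}\label{reach}
No anchor is on a directed circuit, and every bead is reachable from an anchor. Consequently $v_a$ or $v_{a'}$ is an anchor.
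\end{thm}
\Proof
Regard a cross $(A,B)$ as four paths from the crossing to the legs. Direct their edges towards the crossing, and let all other edges be used both ways. Each bead is then strongly connected. So a directed circuit of beads through an anchor gives a directed circuit of $R$ through it. Taking the symmetric difference gives four new paths that avoid the anchor. By planarity they form a cross, contrary to \ref{anchors}.

The closure of the set of anchors, with its feet and $K$, has five exits and at least seven vertices, so it is all of $X$. Thus some anchor is the head of no arc, and it is an end of the chain.~\bbox

A {\em valley} is a triple of feet $p_1\prec p_2\prec p_3$, with $p_2$ the lowest, such that some anchor lies between the beads of $p_1$ and $p_3$.

\begin{thm}\label{route}
Let $U$ be a closed set that contains all high left feet. Suppose that $U$ has a valley, or that it has two feet, two anchors and all right anchors. Let $k,k'$ be the first and last members of an interval of anchors including those of $U$. Then $k\ne k'$. There are disjoint paths $k_0\inK k$ and $c\inK k'$ for every anchor $k_0$ before $k$, and disjoint paths $c\inK k$ and $k'\inK k_0$ for every anchor $k_0$ after $k'$.
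\end{thm}
\Proof
Consider $K$ with its edges to the anchors. By Menger's theorem and \ref{fin}, it is enough to show that no edge of this graph, other than $c$, separates $c$ from all the anchors of $U$. Suppose that one does, and let $I$ be the interval of anchors that it cuts off.

If the closure of $U\cup I$ has no further anchor, then with its feet and the part of $K$ cut off it has five exits and at least seven vertices. It omits $v_c$, contrary to primality. So some anchor $l\notin I$ is reachable from an anchor $l'\in I$. By \ref{reach} they are on opposite sides of $e$. Neither is in $U$, so $U$ does not have all right anchors. Hence $U$ has a valley $p_1,p_2,p_3$, with an anchor $m$ between the beads of $p_1$ and $p_3$.

On a directed path from $l'$ to $l$, take the first arc that enters a bead beyond $l$. By \ref{reach} its tail is between $e$ and $l'$. So there is a foot $h$ of a bead between $e$ and $l'$, and a foot $g$ of a bead beyond $l$, with $g$ between $h$ and $\xi$. Neither is in $U$ and one is left, so both are low. If $l$ is left, the paths
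\[a\to g\onB p_2\to m\inK l'\to a',\qquad b\onB h\to p_3\onB b',\qquad c\inK l\to p_1\]
give a forbidden triple, the last being continued up $B$ if necessary. If $l$ is right, we exchange $a$ with $a'$ and $p_1$ with $p_3$.~\bbox

\begin{thm}\label{switch}
Let $v_a$ be an anchor. Let $g$ and $f$ be the lowest and highest left feet, and suppose that $g$ is low, $f$ is high, and $g\prec f$. Let $U$ be the closure of the bead of $f$, and suppose that $U$ has a right foot or has only one foot. Then $U$ is a ladder whose feet decrease.
\end{thm}
\Proof
We may assume that $U$ has a right foot. Let $S_1,\ldots,S_n$ be the maximal stretches of $U$ in order, and let $k,k'$ be its first and last anchors. The first bead of $U$ is that of $f$. All left feet of $U$ belong to $S_1,\ldots,S_{n-1}$, since $e$ is incident with an anchor.

Call a foot {\em inner} if it lies strictly between $g$ and $f$. The last bead $D$ of $U$ is entered by an arc from a left bead, so it has an inner foot. If $g$ is a foot of $U$, then it belongs to the bead of $f$, and that bead has a third foot, which is inner.

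\claim{1}{Let $p_1\prec p_2\prec p_3$, where $p_1$ is an inner foot of $S_1,\ldots,S_{n-1}$, $p_2$ is a foot of $S_2,\ldots,S_n$, and $p_3$ is an inner foot of a bead after $k'$. Then $p_2$ is between $p_1$ and $p_3$.}
If not, $(f,p_1,p_2)$ or $(f,p_2,p_3)$ is a valley. In all our uses it lies in $U$: either $p_3\in U$, or $p_2$ is the highest of the three. We assume this. By \ref{route}, the paths
\[a\to v_a\inK k\to p_1\onB p_3\to a',\qquad b\onB g\to f\onB b',\qquad c\inK k'\to p_2\]
give a forbidden triple, the last being continued along $B$ away from $p_1$ and $p_3$ if necessary. Inside a 2-connected bead we use disjoint arcs of its boundary. This proves (1) in the cases used.

\claim{2}{The feet of the right beads before $D$ are inner.}
Suppose that $D$ has a high inner foot $q$. The high feet in question are below $q$. If one of the low ones, say $h$, were below $g$, then $a\to g\onB q\to a'$ and $b\onB h\to f\onB b'$ would form a cross with anchors on both paths. If $D$ has no high inner foot, then $U$ has a low left foot, and hence an inner left foot, and we apply (1). This proves (2).

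\claim{3}{$D$ has only one foot.}
Suppose not. Then $S_n$ has two foreign feet, so some foot $p$ of $S_1,\ldots,S_{n-1}$ is inner. Let $q$ be an inner foot of $D$. If $D$ has a foot $q'$ on the other side of $\xi$, then by (1) $q'$ is between $p$ and $q$, and by (1) again $q$ is between $p$ and $q'$, which is absurd.

So the feet of $D$ are all on one side of $\xi$, and its foreign feet are left. Let $q_1\prec q_2$ be its two feet nearest to $\xi$. By \ref{foreign}, some left foot on that side is further from $\xi$ than $q_2$, and so $q_2$ is inner. By (1), $q_1$ is between $q_2$ and every inner left foot of $U$. Hence the only foot that can be foreign to $D$ is one of $f,g$, contrary to \ref{foreign}. This proves (3).

\medskip
Let $h$ be the foot of $D$. By (1) and (2), if $p$ is an inner foot of $S_i$, then every foot of $S_{i+1},\ldots,S_n$ other than $h$ is between $p$ and $h$. Moreover, for $2\le i<n$ the feet of $S_i$ are all on one side of $h$. So $S_2,\ldots,S_n$ have no foreign feet. They therefore have one foot each, and these feet are monotone.

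If $S_1$ has three or more feet, then $n\ge3$ by \ref{foreign}, and its inner feet are all below, or all above, the later feet. Omitting $f$ or $g$ then contradicts \ref{foreign}. If $S_1$ has two feet, then it has a foreign foot, so its inner foot is below the later ones. Thus either $U$ is a decreasing ladder, or the feet of $U$ other than $f$ increase and there are at least two of them. We assume the latter, and let $w$ be the one just before $h$. Then $(f,w,h)$ is a valley.

\claim{4}{Every right foot outside $U$ is high.}
Let $q$ be a low one. By (1) applied to $w,h,q$, every such $q$ is below $g$. So no arc from a left bead enters a bead after $D$, and by \ref{reach} some anchor $k_0$ follows the bead of $q$.

There is an anchor $l$ between the beads of $g$ and $w$, no later than $k$. If $n\ge3$ we take $l=k$. If $n=2$, the bead just before $S_1$ is an anchor, since otherwise it would form with $S_1$ a stretch with at least three feet and only one foreign foot. Now by \ref{route},
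\[a\to g\onB w\to k'\inK k_0\to a',\qquad b\onB q\to h\onB b',\qquad c\inK l\to f\]
is a forbidden triple. This proves (4).

\medskip
By (4), all the feet other than $f$ increase along the chain. So by \ref{fin}, after deleting the edge from $f$ to its bead, we can draw $X$ in the order $b,a,c,a',b'$ with $B$ on the boundary. By \ref{jump}, $X$ is a cap, a contradiction. This proves \ref{switch}.~\bbox

\noindent{\bf Proof of \ref{prime}.}
By \ref{reach} we may assume that $v_a$ is an anchor.

\claim{1}{For some pivot, all left feet are on the same side of $\xi$.}
Choose a pivot with $e$ as early as possible, and suppose that there are both low and high left feet. Exchanging $b,b'$ if necessary, we have $g\prec f$ in the notation of \ref{switch}. If $U$ has no right foot, then its last maximal stretch has no foreign foot, and so has only one foot. That foot is $f$, since otherwise we could move $e$ earlier. Thus \ref{switch} applies. Redraw the ladder $U$ with the crossing just after the bead of $f$, making $f$ low. This proves (1).

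\medskip
We may therefore choose a pivot with all left feet low, and subject to that with $e$ as late as possible. Using \ref{fin} we add $K$ to the drawing in three cases.
\begin{itemize}
\item If there is no right anchor, $X$ is a cap of the second kind, in the order $c,a,b,a',b'$.
\item If there is no high foot, $X\setminus b'$ can be drawn in the order $a,c,a',b$.
\item If there is no low right foot, $X$ can be drawn in the order $b,a,c,a',b'$.
\end{itemize}
So none of these holds. The first right bead is not an anchor, by the choice of $e$, and so the last left bead is one.

\claim{2}{The closure of a right bead either has a left foot, or is a single bead with one foot. No closed set containing all high feet is a ladder whose feet increase.}
If the closure has no left foot, then its first maximal stretch has only one foot. If an anchor followed, we could move $e$ later. For the second claim, we could redraw the ladder with all its feet low, and $X\setminus b'$ could be drawn as above. This proves (2).

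\claim{3}{$v_{a'}$ is not an anchor.}
Suppose that it is. By (2) we can apply \ref{switch} with $a,a'$ exchanged, and with $b,b'$ exchanged if necessary. We obtain a closed set $U$ that is an increasing ladder containing all high feet, or a decreasing ladder containing all low right feet. By (2) it is the latter. Outside $U$ the feet increase along the chain.

Delete the edge of $B$ just below the feet of $U$. Draw the ladder without crossings, and lead the edge of $B$ above its top foot underneath it. This draws what remains of $X$ in the order $b,a,c,a',b'$. If the deleted edge is the leg $b$, then $X$ is a cap of the first kind. Otherwise $X$ is a cap by \ref{jump}. This proves (3).

\medskip
By (3) and \ref{reach}, the last bead has a low foot $h$ above the lowest left foot $g$. Let $q$ be the highest foot, so that $q\prec h$, and let $k'$ be the last anchor. Let $U$ be the closure of whichever comes first, $k'$ or the bead of $q$.

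By (2), $U$ has a left foot. So its first bead has a foot $p_1$ above a low right foot $p_2$ of $U$, and $g<h<p_2<p_1<q$. The first anchor $k$ of $U$ is left. Either $U$ contains all right anchors, or $(p_1,p_2,q)$ is a valley in $U$. By \ref{route},
\[a\to v_a\inK k\to p_2\onB h\to a',\qquad b\onB g\to p_1\onB b',\qquad c\inK k'\to q\]
is a forbidden triple. This contradiction proves \ref{prime}.~\bbox

\section{Between the caps}

A {\em bridge} of a system of disjoint paths is either an edge not in the paths with both ends on them, or a component of the rest of the graph together with its edges to the paths. The {\em sheet} of two of the paths is their union with the bridges that attach to both.

In the graphs below, the paths can be rerouted, keeping their ends, so that every bridge attaches to at least two of them. This is the standard argument of~\cite[6.1]{RST}: one reroutes a path through bridges attached to it alone.

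\begin{thm}\label{sheet}
Let $Z$ have maximum degree three, and let every set that includes a circuit have at least four exits. Let disjoint paths $P_1,\ldots,P_k$ join its legs in pairs, $P_i$ going from $p_i$ to $q_i$, with every bridge attached to at least two of them. Suppose that
\begin{itemize}
\item no system of disjoint paths joining the same pairs has a bridge attached to three paths, and
\item no system joins the pairs obtained by exchanging $q_1$ and $q_2$.
\end{itemize}
Then the sheet of $P_1,P_2$ can be drawn in a rectangle with top $P_1$, bottom $P_2$, and $p_1,p_2$ on the left.
\end{thm}
\Proof
By \ref{twopaths} it is enough to show that the sheet has no knot. A minimal knot $U$ includes a circuit, and so has further exits in $Z$, leading to other paths. Hence $U$ meets $P_1$, say. Its exits in the sheet are then two edges of $P_1$ and an edge $e$ leading to $P_2$.

Let the further exits all end at a new terminal $\rho$. If $U$ had a path between its two exits in $P_1$, disjoint from a path between $e$ and $\rho$, then rerouting $P_1$ would give a bridge attached to three paths. A minimal knot for these four terminals would be adjacent to $\rho$ and have two exits in $P_1$, and so would be a subpath of $P_1$. So by \ref{twopaths}, $U$ can be drawn in a disc, a contradiction.~\bbox

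\noindent{\bf Proof of \ref{dodec}.}
Assume that $G$ is not apex. Choose disjoint shores $Y,Y'$, each of them prime or $\mu$-planar for some label $\mu$, with $Y\cup Y'$ maximal. Let $Z$ be the rest of $G$. By \ref{onelabel}, every shore has a label.

A {\em linkage} is a set of five disjoint paths from $Y$ to $Y'$ through $Z$; one exists by Menger's theorem. Given a linkage, we name its paths, and the legs of $Y$, after the legs of $Y'$. Every label of $Y$ then shares a pair with every label of $Y'$. There are two cases.
\begin{itemize}
\item {\em Unequal case:} for some linkage, $Y$ and $Y'$ contain dominoes with different labels $\lambda,\lambda'$. We fix these dominoes and this linkage.
\item {\em Equal case:} for every linkage, $Y$ and $Y'$ have one and the same label $\lambda=\lambda'$. Both are then $\lambda$-planar.
\end{itemize}
Let $\lambda'=(c;aa'|bb')$. A linkage is {\em admissible} if its path $C$ named $c$ joins the same two legs as in the fixed linkage. In the unequal case $\lambda,\lambda'$ have different centres, so they differ for every admissible linkage. In the equal case all linkages are admissible.

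\claim{1}{For every admissible linkage, and every linkage for which $\lambda\ne\lambda'$, one common pair of $\lambda,\lambda'$ can be coloured red, and the other three paths blue, so that no bridge attaches to two paths of the same colour. Moreover, no linkage is obtained by exchanging the ends of a red and a blue path.}
Suppose first that $\lambda=(z;st|xy)$ and $\lambda'=(x;st|yz)$, and colour $s,t$ red. By \ref{small}, adding a rung $st$, $xy$ or $xz$ to $Y$ gives the label $(y;sx|zt)$, $(s;xz|ty)$ or $(s;xy|tz)$ respectively. None shares a pair with $\lambda'$. A rung $yz$ is symmetric with $xy$. Exchanging a red and a blue name in $\lambda$ also leaves no common pair.

Now take the equal case. An exchange would alter $\lambda$, whichever pair is red. A rung $aa'$ gives the label $(b';ab|ca')$, so there is none, and similarly there is no rung $bb'$. Suppose that $C$ has at most one vertex in $Z$. Delete it, or delete the edge $C$ if there is no such vertex. By \ref{sheet} the rest of $Z$ can be drawn in a cylinder, as four sheets, and so $G$ is apex.

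Thus $C$ has at least two vertices in $Z$. If bridges join $C$ to both pairs, then by Menger's theorem there are two disjoint rungs, say $ca$ and $cb$, with the first nearer to $Y$. They give the labels $(b;aa'|cb')$ on the side of $Y$ and $(a;bb'|ca')$ on the side of $Y'$, which is impossible. So bridges join $C$ to at most one pair, and we choose the red pair accordingly. This proves (1).

\medskip
Let $K$ be the component containing the interior of $C$ when the other four paths are deleted from $Z$. (It is null if $C$ is one edge.) Choose an admissible linkage with $K$ maximal, and reroute it so that every bridge attaches to two paths. This does not change $K$. We may assume that $a,a'$ are red.

Let $R=Z\setminus V(K)$, and again call the neighbours of $K$ in $R$ {\em anchors}. Direct the edges of the paths towards $Y$, and let all other edges of $Z$ be used both ways. The symmetric difference with a directed circuit gives a new linkage, after discarding circuits. By the maximality of $K$, no anchor is on a directed circuit of $R$.

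By (1) and \ref{sheet}, each sheet of a red and a blue path can be drawn in a rectangle. So the two red paths and any two blue paths, with their four sheets, form a {\em cylinder}.

\claim{2}{No directed circuit goes round a cylinder.}
Suppose that one does. Let the cylinder have blue paths $x,y$, and let $z$ be the third blue path. Rerouting along the circuit turns the ends of the four paths by one place. Let $\Pi$ be the strong component of the cylinder that includes the circuit, and let $U$ be the set of vertices reachable from $\Pi$ in the cylinder.

In the equal case, turning must preserve $\lambda$, so $z=c$ and $\Pi$ has no anchor. If there are anchors on both sides of $\Pi$, the turned linkage contradicts (1). So by symmetry we may assume that $U$ has no anchor. Then $Y\cup U$ is a $\lambda$-planar shore, contrary to the choice of $Y,Y'$.

In the unequal case, the labels share a pair after turning only if one of them has centre $z$. By symmetry let $\lambda=(z;aa'|xy)$ and $\lambda'=(x;aa'|yz)$. Every label of $Y$ shares a pair with $\lambda'$ and with its turned copy. So $Y$ is $\lambda$-planar, by \ref{small}(iii) and \ref{onelabel}. By the choice of $Y,Y'$, some $w\in U$ lies in a bridge attached to $z$.

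The graph $\Pi$ is 2-connected. Let $\Omega$ be its boundary circuit on the side of $Y'$, drawn outermost, and let the four paths leave $\Omega$ towards $Y'$ at $u_1,\ldots,u_4$ in clockwise order. Regard the paths as a flow, and reroute along clockwise directed circuits of $\Pi$ for as long as possible. This stops, since each step changes the total winding number of the flow about the regions in the same direction. It also keeps $\Pi$ strongly connected. At the end, therefore, every edge of $\Omega$ can be used anticlockwise.

So the paths, traversed from $Y$, use edges of $\Omega$ only clockwise. By planarity the path to $u_i$ first meets $\Omega$ between $u_{i-1}$ and $u_i$. From these four meeting points we can follow $\Omega$ all clockwise or all anticlockwise, which gives two linkages. Join $w$ to $\Omega$ or to one of the four initial segments by a minimal path in $U$. Then for some $i$, a bridge joins $z$ to the path through $u_i$ in the first linkage, and to the path through $u_{i-1}$ in the second. One of these is blue, and $\lambda$ is the same for both linkages, contrary to (1). This proves (2).

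\medskip
List the strong components of $Z$ as $Z_1,\ldots,Z_m$, so that no edge can be used from an earlier one to a later one. Each $Y\cup Z_1\cup\cdots\cup Z_i$ has five exits, one on each path.

\claim{3}{Each $L=Z_i$, with the paths that pass it by, is a strip.}
Let $\Gamma$ be the graph on the five paths in which two are adjacent if a bridge in $L$ joins them. Suppose that a red path $P$ has degree three in $\Gamma$. Let $K_L$ consist of $K\cap L$ and its edges to the anchors, and let $k,k'$ be anchors in $L$.

Suppose that $k,k'$ are on different red paths, and that $k$ is reachable from $k'$ in $R$. No directed path of $R$ passes an anchor in the direction of $Y'$, so we may take this one to use the sheets of only one blue path. By (2), $k'$ is then not reachable from $k$ in $K_L$.

Now suppose that an edge of $C$ is a cut edge of $K_L$. A directed circuit through it includes a path of $R$ from an anchor $k'$ on the side of $Y$ to an anchor $k$ on the other side. Then $k'$ is reachable from $k$ in $K_L$, so they are on the same red path. By \ref{sheet}, $k$ is the one nearer to $Y'$, which is impossible. Hence $K_L$ is strongly connected, and no directed path of $R$ joins anchors of $L$ on different red paths.

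Every vertex of $P\cap L$ is reachable in $R$ from an anchor of $L$, and reaches one. It follows that both ends of $P\cap L$ are anchors. So $P\cap L$ and a path of $K_L$ form a directed circuit. Rerouting along it does not change the ends of the paths, since the two sheets at $C$ form a rectangle. But it puts the interior of $P\cap L$ in a bridge attached to $b$ and $b'$, contrary to (1).

Thus $\Gamma$ has maximum degree at most two. If it has a circuit, then $L$ lies in a cylinder and has a circuit going round it. Since $L$ is strongly connected it has a directed one, contrary to (2). So $\Gamma$ is a subgraph of a path coloured blue, red, blue, red, blue. Stacking the sheets in that order proves (3).

\claim{4}{$Y$ and $Y'$ are caps with $a,a'$ red.}
The argument is the same for both, so consider $Y$. If $\lambda$ is its only label, it is a cap of the first kind. Otherwise $Y$ is prime, it has a second label $\mu$, and we are in the unequal case. By \ref{small}(i), $Y$ does not contain the fork with label $\lambda'$, so \ref{prime} applies. If $Y$ is a cap, then its red pair belongs to $\lambda$ by \ref{blocked}, and so is $a,a'$. We may therefore assume that $Y\setminus v_c$ can be drawn in the order $a,b,a',b'$.

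Since $G$ is not apex, the complement of $Y$ is not $\lambda'$-planar, and so it has a second label $\mu'$. If $\mu'$ did not have the pair $aa'$, it would have the other pair of $\lambda$ and share none with $\lambda'$. Then $\lambda$ and $\mu$ would contradict \ref{small}(iii). So the complement of $Y$ has two of the three labels with the pair $aa'$.

A pentagon with $a,a'$ consecutive contains forks with two of these three labels. So $Y$ contains no such pentagon, by \ref{small}(i), and $Y$ is blocked by \ref{pent}. It has a cross, since it is not $\lambda'$-planar. By \ref{tips} it is a cap. This proves (4).

\medskip
By (3) and (4), $G$ is a plait. This proves \ref{dodec}, and completes the proof of \ref{main}.~\bbox

\begin{thebibliography}{99}
\bibitem{ESST} K. Edwards, D. P. Sanders, P. Seymour and R. Thomas, ``Three-edge-colouring doublecross cubic graphs'', {\em J. Combin. Theory Ser. B} 119 (2016), 66--95.
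\bibitem{apex} Y. Inoue, K. Kawarabayashi, R. Matsuo, A. Miyashita, B. Mohar and T. Sonobe, ``Three-edge-coloring apex cubic graphs'', arXiv:2608.22870.
\bibitem{KNTW} K. Kawarabayashi, S. Norin, R. Thomas and P. Wollan, ``$K_6$ minors in 6-connected graphs of bounded tree-width'', {\em J. Combin. Theory Ser. B} 136 (2019), 1--32.
\bibitem{RSTtutte} N. Robertson, P. Seymour and R. Thomas, ``Tutte's edge-colouring conjecture'', {\em J. Combin. Theory Ser. B} 70 (1997), 166--183.
\bibitem{RST} N. Robertson, P. Seymour and R. Thomas, ``Excluded minors in cubic graphs'', {\em J. Combin. Theory Ser. B} 138 (2019), 219--285. Our references follow the numbering of arXiv:1403.2118.
\bibitem{Seymour} P. D. Seymour, ``Disjoint paths in graphs'', {\em Discrete Math.} 29 (1980), 293--309.
\bibitem{ST} P. D. Seymour and K. Truemper, ``A Petersen on a pentagon'', {\em J. Combin. Theory Ser. B} 72 (1998), 63--79.
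\bibitem{Thomassen} C. Thomassen, ``2-linked graphs'', {\em European J. Combin.} 1 (1980), 371--378.
\bibitem{Tutte} W. T. Tutte, ``How to draw a graph'', {\em Proc. London Math. Soc.} 13 (1963), 743--767.
\bibitem{Xie} S. Xie, {\em 6-connected graphs are two-three linked}, Ph.D. thesis, Georgia Institute of Technology, 2019.
\bibitem{Yu} X. Yu, ``Disjoint paths in graphs III, characterization'', {\em Ann. Comb.} 7 (2003), 229--246.
\end{thebibliography}

\end{document}
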